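\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\NP}{\textup{\textsf{NP}}\xspace}
\newcommand{\MM}{\textup{\textsc{Min-Makespan CMP}}\xspace}
\newcommand{\MS}{\textup{\textsc{Min-Sum CMP}}\xspace}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mC}{\mathsf{C}}

\title{Polynomially Many Turns Suffice:\\ Single-Exponential Algorithms for Coordinated Motion Planning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study coordinated motion planning (CMP) for $k$ labeled robots on a rectangular grid whose dimensions are given in binary. The fastest known fixed-parameter algorithms, by de Berg, Gudmundsson, Kramer, Rieck, and Wong, are doubly exponential in $k$, and membership in \NP was open.

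We prove that every solvable instance has a schedule of minimum makespan with $\BigO(k^{10})$ turns, regardless of the size of the grid. The makespan problem is therefore \NP-complete. We also compute an optimal schedule in $2^{\BigO(k^2\log k)}$ times polynomial time. Under the Exponential Time Hypothesis, the dependence on $k$ cannot be $2^{o(k)}$.

Finally, we consider the total traveled length, both on grids and for unit squares in the plane under the $L_1$ metric. In both settings we prove membership in \NP and give an algorithm with parameter dependence $2^{\BigO(k\log k)}$.
\end{abstract}

\section{Introduction}

Robots that share a warehouse floor have to reach their destinations quickly without running into each other. The basic model of this task places $k$ robots on a rectangular grid. In each time step, every robot waits or moves to an adjacent vertex. One minimizes either the number of steps (\MM) or the total distance traveled (\MS).

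An instance consists only of the grid dimensions and the $2k$ terminals, so the grid and the makespan can be exponentially larger than the input. This leads to a structural question: how complicated must an optimal schedule be? Eiben, Ganian, and Kanj~\cite{EGK} proved that the number of turns can be bounded in terms of $k$ alone, and deduced that both problems are fixed-parameter tractable. Their bound for the makespan is doubly exponential. De Berg, Gudmundsson, Kramer, Rieck, and Wong~\cite{BGKRW} divided the configuration space into $2^{\BigO(k\log k)}$ convex cells, none of which has to be visited twice. This gives $2^{\BigO(k\log k)}$ turns and the running time $\BigO^*(2^{2^{\BigO(k\log k)}})$, where $\BigO^*$ hides factors polynomial in the input size. Their method also covers unit squares that move continuously. They ask whether \MM is in \NP, and point out that a polynomial bound on the relevant cell sequences would imply this.

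\begin{table}[ht]
\centering
\caption{Previous and new bounds for $k$ robots. All numbers in the input are written in binary.}
\label{tab:results}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\textbf{Objective}&\textbf{Workspace}&\textbf{Turns}&\textbf{Running time}&\textbf{Reference}\\
\hline\hline
\textsc{Min-Makespan}&grid&$2^{\BigO(k\log k)}$&$\BigO^*(2^{2^{\BigO(k\log k)}})$&\cite{BGKRW}\\
&grid&$\BigO(k^{10})$&$\BigO^*(2^{\BigO(k^2\log k)})$&Theorems~\ref{thm:turns}, \ref{thm:algorithm}\\
&grid&&not $\BigO^*(2^{o(k)})$ (ETH)&Theorem~\ref{thm:eth}\\
\hline
\textsc{Min-Sum}&grid, $\mathbb{R}^2$&$2^{\BigO(k\log k)}$&$\BigO^*(2^{2^{\BigO(k\log k)}})$&\cite{BGKRW}\\
&grid, $\mathbb{R}^2$&$k^{\BigO(1)}$&$\BigO^*(2^{\BigO(k\log k)})$&Theorem~\ref{thm:sum}\\
\hline
\end{tabular}
\end{table}

\subsection{Our contributions}

Our main result, proved in Section~\ref{sec:turns}, is that polynomially many turns suffice for the exact minimum makespan on every rectangular grid. This answers the question of \NP membership for grids.

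The difficulty is that a robot with spare time can be enclosed by robots with slightly less, which can be enclosed in turn. Separating the robots by multiplicative gaps in their spare time loses a factor for every robot. We arrange to lose only an additive term for every robot. The reason this is possible is that a robot can obstruct only a small fraction of a family of parallel full-speed routes, however often it turns. We conclude that, in a wide grid, some optimal schedule lies in $\BigO(k)$ thin slabs of space-time. Narrow grids need a separate argument.

In Section~\ref{sec:algorithm} we solve \MM in $\BigO^*(2^{\BigO(k^2\log k)})$ time. Once the positions of the $\BigO(k)$ slabs are fixed, every remaining constraint has at most two variables. As a result, the degree of the turn bound affects only the constant in the exponent. We also obtain a polynomial kernel for explicitly given grids, and an exponential lower bound under the Exponential Time Hypothesis (ETH).

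Section~\ref{sec:sum} treats \MS, on grids and for unit squares in the plane. Table~\ref{tab:results} lists the bounds. We make no claim about the makespan of continuously moving squares, or about the general convex domains covered in~\cite{BGKRW}.

\subsection{Related work}

Demaine, Fekete, Keldenich, Meijer, and Scheffer~\cite{DFKMS} proved that \MM on grids is strongly \NP-hard and gave a constant-factor approximation. Their bound on the makespan implies membership in \NP when the grid is given explicitly, but not for binary input. Hardness persists for constant makespan~\cite{EGK}. From~\cite{EGK} we take the notion of slack, the idea of flattening corners in a schedule with fewest turns, and the separate treatment of narrow grids. Both~\cite{EGK} and~\cite{BGKRW} describe the schedules of one combinatorial type by an integer program, as we do.

Beyond full grids, \MS is fixed-parameter tractable in $k$ on graphs of bounded treewidth~\cite{DEGKR} and on discretized simple polygons~\cite{DEGK}. The latter result uses the turn bound of~\cite{EGK} to simplify large rectangles without terminals, which is related to our Lemma~\ref{lem:gap}.

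For rectangular robots in the plane, fixed-parameter algorithms were developed in~\cite{KP,EKP}. Among obstacles, reconfiguration of unit squares is \textsf{PSPACE}-hard even in simple polygons~\cite{ABB}, and approximation schemes are known for few robots~\cite{AHSS,BLSX}. Agarwal, de Berg, Holmgren, Steiger, and Struijs~\cite{ABHSS} solve the $L_1$ min-sum problem exactly for two squares in a rectilinear domain, by moving one square at a time on a grid derived from the input. Section~\ref{sec:sum} starts from a normal form of the same kind.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\norm{\cdot}$ is the $L_1$ norm. All distances are $L_1$ distances.

\paragraph{Schedules.}
The grid is $\{0,\dots,W-1\}\times\{0,\dots,H-1\}$ with $W\ge H$. Robot $R_i$ has a start $a_i$ and a target $b_i$, called its \emph{terminals}. The starts are distinct, and so are the targets. A \emph{schedule} over $[0,T]$ gives each robot a trajectory $m_i$ from $a_i$ to $b_i$ that consists of $T$ \emph{steps}. A step is a wait or a unit move right, up, left, or down. The schedule is \emph{feasible} if no two robots share a vertex or traverse the same edge at the same time. A robot \emph{turns} when two consecutive steps differ, so starting or ending a wait counts as a turn.

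We interpolate linearly and call $\{(m_i(t),t):t\in[0,T]\}\subset\mathbb{R}^3$ the \emph{curve} of $R_i$. A schedule is feasible exactly if its curves are pairwise disjoint. The \emph{nodes} of a curve are its points in $\mathbb{Z}^3$ and the midpoints of its moving steps. Two curves that meet have a common node.

\paragraph{Monotone coordinates.}
For a point $(x,y,t)$, let
\[
\alpha=t-x-y,\qquad \beta=t-x+y,\qquad \gamma=t+x+y,\qquad \delta=t+x-y .
\]
Then
\begin{equation}\label{eq:coordinates}
2t=\alpha+\gamma=\beta+\delta,\qquad 2x=\delta-\alpha=\gamma-\beta,\qquad 2y=\beta-\alpha=\gamma-\delta .
\end{equation}
The five steps change $(\alpha,\beta,\gamma,\delta)$ as follows.
\[
\begin{array}{ccccc}
\text{right}&\text{up}&\text{left}&\text{down}&\text{wait}\\
(0,0,2,2)&(0,2,2,0)&(2,2,0,0)&(2,0,0,2)&(1,1,1,1)
\end{array}
\]
Thus these four \emph{monotone coordinates} never decrease along a curve, and they are integers at nodes. The distance between two points of $\mathbb{R}^3$ is the largest absolute difference between their monotone coordinates.

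A \emph{level} is a plane $\lambda=c$, where $\lambda$ is a monotone coordinate and $c\in\mathbb{Z}$. The set $|\lambda-c|\le r$ is a \emph{slab} with \emph{center} $c$ and \emph{radius} $r$. The \emph{slack} of $R_i$ over $[f,g]$ is $g-f-\norm{m_i(g)-m_i(f)}$. It equals the smallest increase of a monotone coordinate over $[f,g]$, so it does not decrease when the interval grows.

\paragraph{Basic bounds.}
A robot \emph{rushes} to a column if it moves there horizontally at full speed and then waits. Rushing to a row is defined in the same way.

\begin{observation}\label{obs:rush}
If two robots rush simultaneously from columns $x<x'$ to columns $\xi<\xi'$, then the first is always strictly to the left of the second.
\end{observation}
\begin{proof}
After time $\tau$, the position of the first robot is the median of $x-\tau$, $\xi$, and $x+\tau$. All three numbers are strictly larger for the second robot.
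\end{proof}

For $H=1$ the robots cannot change their order, so Observation~\ref{obs:rush} solves both problems. The $2\times2$ grid has constant size. From now on, $H\ge2$ and $W\ge3$. We use two known results.

\begin{theorem}[Demaine et al.~\cite{DFKMS}]\label{thm:diameter}
There is an integer constant $c_0$ such that every instance with $W\ge H\ge2$ and $W\ge3$ has a feasible schedule of makespan at most $c_0W$.
\end{theorem}

\begin{theorem}[Cook, Gerards, Schrijver, and Tardos~\cite{CGST}]\label{thm:proximity}
Let $\mA$ be an integer matrix with $d$ columns whose subdeterminants are at most $\Delta$ in absolute value. If $\mA\xi\le b$ has an integer solution, then every real solution differs from some integer solution by at most $d\Delta$ in each entry.
\end{theorem}

In Sections~\ref{sec:turns} and~\ref{sec:algorithm} we may therefore assume $T\le c_0W$. Running times count bit operations, and schedules are represented by their turns.

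\section{Optimal schedules with few turns}\label{sec:turns}

We fix the parameters
\[
c_1=4c_0+5,\qquad F=5c_1k^2,\qquad w=2(k+1)F,\qquad \rho=76k^3w .
\]
The grid is \emph{wide} if $H\ge2kF$, and \emph{narrow} otherwise.

\subsection{Wide grids}

We start with the fact that one curve blocks few parallel routes. The bound does not depend on the length of the curve or on its number of turns.

\begin{lemma}\label{lem:rays}
Let $\sigma$ be a segment with endpoints in $\mathbb{Z}^3$ that is a repetition of one moving step, or a single wait. Any curve meets at most $4F$ of the $F^2$ translates $\sigma+(o,0)$ with $o\in\{0,\dots,F-1\}^2$.
\end{lemma}
\begin{proof}
A curve that meets a single wait contains one of its endpoints, so it meets at most two translates. Otherwise, two monotone coordinates are constant on $\sigma$. On the translates, they take distinct pairs of integer values from a square of side $2F-2$. The pairs attained by a curve form a chain in the coordinatewise order. The sum of the two entries increases strictly along this chain, so the chain has at most $4F-3$ elements.
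\end{proof}

Consider a feasible schedule. A \emph{selection} consists of a set $U\subseteq[k]$ and, for each $i\in U$, an interval $I_i=[f_i,g_i]\subseteq[0,T]$ with integer endpoints over which $R_i$ has slack at least $4w$. Its \emph{ends} are the points of the curve of $R_i$ at times $f_i$ and $g_i$, for $i\in U$. The selection is \emph{closed} if, for all $i\in U$ and $j\in[k]$,
\begin{align*}
\norm{m_j(f_i)-m_i(f_i)}\le4w&\quad\Longrightarrow\quad j\in U\text{ and }[f_i,f_i+4w]\subseteq I_j,\\
\norm{m_j(g_i)-m_i(g_i)}\le4w&\quad\Longrightarrow\quad j\in U\text{ and }[g_i-4w,g_i]\subseteq I_j .
\end{align*}
All trajectories of a closed selection can be replaced at once.

\begin{lemma}\label{lem:reroute}
Given a closed selection in a wide grid, the trajectory of each $R_i$ with $i\in U$ can be changed within $I_i$ so that the schedule stays feasible and the curve of $R_i$ over $[f_i+w,g_i-w]$ consists of at most $c_1$ segments as in Lemma~\ref{lem:rays}.
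\end{lemma}
\begin{proof}
Choose offsets $o_i\in\{0,\dots,F-1\}^2$ independently and uniformly. The new trajectory consists of a \emph{launch} over $[f_i,f_i+w]$, a \emph{cruise}, and a \emph{landing} over $[g_i-w,g_i]$.

All selected robots with the same value $f_i$ launch as one group. Let $x_1<\dots<x_n$ be the columns they occupy. For $kF$ steps, the robots in column $x_j$ rush to column
\[
\min\{x_j,\,W-nF\}+(j-1)F .
\]
The new columns lie in $[0,W-F]$, increase by at least $F$ with $j$, and are within $kF$ of the old ones. In the next $kF$ steps we spread the rows in the same way. By Observation~\ref{obs:rush}, there is no collision within the group. Let $p_i$ be the resulting position of $R_i$. The boxes $p_i+\{0,\dots,F-1\}^2$ of the group are disjoint and lie in the grid. In the last $2F$ steps, $R_i$ moves to $p_i+o_i$ within its box. The landing is the same construction in reverse time, and begins at a position $p_i'+o_i$. Neither $p_i$ nor $p_i'$ depends on any offset.

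By the slack condition, the duration of the cruise is at least
\[
\norm{m_i(g_i)-m_i(f_i)}+2w\ \ge\ \norm{p_i'-p_i}.
\]
We build a route of exactly this duration from $p_i$ to $p_i'$ in $[0,W-F]\times[0,H-F]$. A horizontal round trip from $p_i$ to the farther side takes at least $W-F\ge W/2$ steps. As $T\le c_0W$, the spare time can be spent on at most $2c_0$ such trips, one shorter round trip, and at most one wait. One horizontal and one vertical segment then lead to $p_i'$. This makes at most $c_1$ segments. The cruise is this route translated by $o_i$.

The new curve of $R_j$ does not depend on $o_i$ for $i\ne j$. By Lemma~\ref{lem:rays}, the probability that some cruise meets another curve is at most $k^2c_1\cdot4/F<1$. Fix offsets for which this does not happen.

Suppose that a collision remains. It must involve a launch or a landing. By symmetry, let $R_i$ collide during its launch with $R_j$ at time $t$. The place of the collision is within $w$ of $m_i(f_i)$. Since $R_j$ is not cruising, this place is also within $2w$ of the old position $m_j(t)$, and hence within $3w$ of $m_j(f_i)$. Closedness gives $j\in U$ and $[f_i,f_i+4w]\subseteq I_j$. So $R_j$ is launching at time $t$, and $f_j\le f_i$. Exchanging the roles of the robots gives $f_i\le f_j$. They belong to the same group, a contradiction.
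\end{proof}

A selection can be made closed while keeping all ends near the original ones.

\begin{lemma}\label{lem:closure}
Suppose that every end of a selection has distance more than $\rho$ from the curve of every robot outside $U$. Then the intervals can be enlarged to obtain a closed selection with the same set $U$.
\end{lemma}
\begin{proof}
While a pair $i,j\in U$ violates one of the two conditions, enlarge $I_j$ minimally so that it contains $[f_i,f_i+4w]$ or $[g_i-4w,g_i]$, respectively. These intervals lie in $I_i$, and hence in $[0,T]$.

We first count the operations. An endpoint of $I_j$ that changes either copies an endpoint of $I_i$, or is set by $g_j:=f_i+4w$ or $f_j:=g_i-4w$. An assignment of the last two kinds makes $g_j-f_i\ge4w$ or $g_i-f_j\ge4w$ true for the first time, and the inequality stays true because intervals only grow. There are therefore at most $k^2$ such assignments. So the endpoints take at most $k^2+2k\le3k^2$ different values during the whole process. Each of the at most $2k$ endpoints moves in one direction only, which bounds the number of operations by $6k^3$.

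A curve covers distance at most $2$ per step. Hence each new end is within $4w+8w$ of an existing end, and all ends stay within $72k^3w$ of an original end. Their distance from the curves of robots outside $U$ thus exceeds $4w$, so those robots violate neither condition.
\end{proof}

We can now confine a schedule to few slabs.

\begin{lemma}\label{lem:slabs}
If a wide instance has a feasible schedule over $[0,T]$, then it has one whose curves lie in the union of $\BigO(k)$ slabs of radius $2\rho k=\BigO(k^7)$. The centers have absolute value at most $W+H+T$.
\end{lemma}
\begin{proof}
Fix a feasible schedule. We collect a set $\Sigma$ of levels, initially empty. The \emph{depth} of a point $p$ is the minimum of $|\lambda(p)-c|$ over the levels $\lambda=c$ in $\Sigma$, or $\infty$ if there are none. We also declare robots \emph{settled}, maintaining the following invariant. If $n$ robots are settled, then $|\Sigma|\le n$, and all points on their curves have depth at most $2\rho n$.

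For an unsettled robot $R_i$, let $f_i$ and $g_i$ be the first and last integer times at which its depth is at least $2\rho(n+1)-2$. If there is no such time, we settle $R_i$. Otherwise, its depth outside $[f_i,g_i]$ is at most $2\rho(n+1)$. If its slack over $[f_i,g_i]$ is less than $4w$, some monotone coordinate increases by less than $4w$ over this interval. We then add to $\Sigma$ the level of that coordinate through the point at time $f_i$, and settle $R_i$. Both operations preserve the invariant. We recompute the times $f_i,g_i$ after each operation.

When neither operation applies, the intervals $[f_i,g_i]$ of the unsettled robots form a selection. Its ends have distance at least $2\rho-2>\rho$ from all settled curves. Apply Lemmas~\ref{lem:closure} and~\ref{lem:reroute}. The parts of the curves that are not replaced have depth at most $2\rho k$, so they lie in the slabs around $\Sigma$. Each launch, each landing, and each segment of a cruise lies in one further slab of radius $2w$, whose central level passes through its first point. There are $\BigO(k)$ of these.
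\end{proof}

It remains to simplify the motion inside the slabs. This is a planar problem in each level.

\begin{lemma}\label{lem:levels}
Let $\mathcal{L}$ be a set of levels. If some feasible schedule over $[0,T]$ has all its nodes in levels of $\mathcal{L}$, then some such schedule has at most $k(4k+3)|\mathcal{L}|$ turns.
\end{lemma}
\begin{proof}
Among these schedules, take one with fewest turns. We show that each $\Pi\in\mathcal{L}$ contains at most $k(4k+3)$ turns. By symmetry, let $\Pi$ be a level of $\alpha$, and identify its points with their coordinates $(x,y)$. A curve meets $\Pi$ in a connected set. If nonempty, this set is a lattice path of right and up steps, possibly a single vertex, or it is the midpoint of a left or down step. In the latter case we call the grid edge containing it \emph{forbidden}. We may replace the lattice paths by any disjoint right-up paths that have the same endpoints and avoid the forbidden edges.

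A \emph{low corner} is a vertex $(x,y)$ that a path enters from $(x-1,y)$ and leaves toward $(x,y+1)$. As long as possible, reroute a low corner through $(x-1,y+1)$. This terminates because the area under the paths grows.

Call the endpoints of the paths and of the forbidden edges \emph{special}. There are at most $2k$ special vertices. For a remaining low corner $(x,y)$, the vertex $(x-1,y+1)$ is special or is an inner vertex of another path. In the second case it is a low corner too, because $(x-1,y)$ and $(x,y+1)$ are occupied. By iteration, every low corner shares its value $x+y$ with a special vertex. A path takes each value of $x+y$ at most once. So it has at most $2k$ low corners, and at most $4k+1$ corners in total.

Counting the endpoints, each robot now turns at most $4k+3$ times in $\Pi$. The turns outside $\Pi$ are unchanged, and all new nodes lie in $\Pi$. The claim follows from minimality.
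\end{proof}

The slabs of Lemma~\ref{lem:slabs} contain $\BigO(k^8)$ levels, and these levels contain all nodes. Hence $\BigO(k^{10})$ turns suffice in wide grids.

\subsection{Narrow grids}

In a narrow grid there is no room for the random offsets, and a few robots can block every row. Here we use the coordinates
\[
u=t-x,\qquad v=t+x .
\]
A right step adds $(0,2)$ to $(u,v)$, and a left step adds $(2,0)$. The other three steps add $(1,1)$, and we call them \emph{slow}. Lattice points satisfy $u\equiv v\pmod 2$. The left and right walls are expressed by $u\le v\le u+2(W-1)$.

We will treat $u$ as time. From this viewpoint, a robot that keeps stepping left stays in the \emph{cell} $(v,y)$. This suggests a pebble game on the cells $\mathbb{Z}\times\{0,\dots,H-1\}$. A \emph{hop} takes one pebble from $(v,y)$ to an empty cell $(v+1,y')$ with $|y'-y|\le1$. A \emph{run} is a single hop that changes the row, or a sequence of consecutive hops of one pebble within a row.

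\begin{lemma}\label{lem:pebbles}
There is an integer $\mu=\BigO(k^2(k+H))$ such that, if one placement of at most $k$ labeled pebbles can be turned into another by hops, then at most $\mu$ runs suffice.
\end{lemma}
\begin{proof}
An interval $[c,c']$ of at least $2H+k+2$ columns can serve as a \emph{depot}. Reserve the cell $(c+H+i,0)$ for pebble $i$. Suppose that all other pebbles in the depot are in their reserved cells. Using row $1$ to pass them, pebble $i$ can go from any cell of column $c$ to its reserved cell, and from there to any cell of column $c'$, in $\BigO(H)$ runs.

Consider the at most $2k$ columns that contain a start or target cell. Whenever at least $2H+k+2$ columns lie strictly between two consecutive ones, make them a depot. Replay the given hops, omitting those inside depots. A pebble that enters a depot goes to its reserved cell at once. Just before it is due to leave, it goes to the cell from which it leaves. Outside the depots, the pebbles are placed as in the given sequence, so all hops are legal. Each pebble makes $\BigO(kH)$ runs in depots and $\BigO(k(k+H))$ other hops.
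\end{proof}

We take $\mu\ge2H+k+2$ and set $K=8\mu$ and $Z=(2k+3)K$.

\begin{lemma}\label{lem:strip}
Let $u_1$ and $u_2\ge u_1+Z$ be integers, let $v^*\le u_1+2(W-1)$, and let $S$ be the region $u_1\le u\le u_2$, $v<v^*$. Consider a feasible schedule. Suppose that every curve meeting $S$ starts with $u<u_1$, ends with $u>u_2$, and lies in $S$ whenever $u\in[u_1,u_2]$. Then the schedule can be changed inside $S$ so that it stays feasible and has $\BigO(kZ)$ turns and slow steps in $S$.
\end{lemma}
\begin{proof}
We consider only robots whose curves meet $S$. The right wall imposes no restriction in $S$, but robots close to the left wall need care.

\emph{Separating the robots near the wall.}
Let $t_0=u_1+(k+1)K$. We have $t_0<u_2<T$, since the curves reach $u>u_2$. If $t_0\ge0$, choose $X\in\{0,K,\dots,kK\}$ such that no robot has $x\in(X,X+K]$ at time $t_0$. Call a robot \emph{near} if it has $x\le X$ at that time, and \emph{far} otherwise. If $t_0<0$, instead set $t_0=u_1$ and $X=0$, and call all robots far. Put $u_0=t_0-X\ge u_1$ and $v_0=t_0+X$. Then:
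\begin{itemize}
\item At time $t_0$, a near robot has $u\in[u_0,t_0]$ and $v\in[t_0,v_0]$.
\item A far robot has $v>v_0+K$ whenever $u\ge u_0$. In the case where we reset $t_0$, this follows from $v\ge0>u_1+K$.
\item At $u=u_2$, every robot has $v\ge u_2>v_0+K$.
\end{itemize}

\emph{From curves to pebbles.}
Follow each curve from its first point with $u=u_0$ to its last point with $u=u_2$, and project it to $(v,y)$. Each half of a right step is a hop, which we stamp with its integer value $u$. A slow step from $u$ to $u+1$ is a hop, which we stamp $u+\frac12$.

We claim that the hops are legal when executed in the order of their stamps, keeping the order along each curve. A robot occupies a cell for a closed interval of $u$-values with integer endpoints, and the intervals of different robots in one cell are disjoint. If one of them ends at $e$, the next starts at $e+1$ or later. So the departure has stamp at most $e+\frac12$, and the next arrival has stamp at least $e+\frac12$. Equality would make both $(e,v)$ and $(e+1,v)$ endpoints of slow steps, which parity excludes. This proves the claim.

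\emph{A new start.}
The near robots follow their old trajectories until time $t_0$ and then make $K/4$ right steps together. This puts them in distinct cells with $t_0+K/2\le v\le v_0+K/2$. The far robots follow their old curves until they first reach $u=u_0$.

From this placement, the old final placement is still reachable by hops. Use the columns in $(v_0+K/2,\,v_0+K]$ as a depot. Move the near pebbles along their rows into it and park them, the rightmost first. Then replay the old hops into columns beyond $v_0+K$, fetching each near pebble when it is needed. By Lemma~\ref{lem:pebbles}, there is also a sequence of at most $\mu$ runs between these placements.

\emph{From pebbles to curves.}
From the new start on, a robot steps left unless it is executing a run. The $j$th run begins when its robot is at a lattice point with $u\in\{t_0+3j-2,\,t_0+3j-1\}$. A change of row is one vertical step. A run of length $n$ within a row is $\lfloor n/2\rfloor$ right steps, followed by a wait if $n$ is odd. The run thus takes place within $t_0+3j-2\le u\le t_0+3j$, while all other robots stay in their cells. So it causes no collision.

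Before the first run, the near robots make identical steps from time $t_0$ on, the far robots stay in distinct cells, and the two groups are separated by $v$. After the last run, every robot steps left until it rejoins its old curve at $u=u_2$. Each point at which we leave or rejoin an old curve is a lattice point or the midpoint of a left step, so the new curves consist of whole steps.

The left wall is respected. After the new start and as long as $u\le t_0+3\mu$, we have $v\ge t_0+K/2\ge u$. Afterward, $v$ has its final value, which is at least $u_2$. The new parts lie in $S$ because $v$ never exceeds that final value.

They contain $\BigO(\mu+k)$ turns and slow steps. The old parts that remain in $S$ have $u\in[u_1,t_0]$. There each robot makes $\BigO(Z)$ steps other than right steps, and every turn is incident to such a step.
\end{proof}

\begin{lemma}\label{lem:narrow}
If a narrow instance has a feasible schedule over $[0,T]$, then it has one with $\BigO(k^8)$ turns and slow steps.
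\end{lemma}
\begin{proof}
All values of $u$ lie in $[-W,c_0W]$. Divide this range into $\BigO(1)$ bands $[jW,(j+1)W]$, and assign to each band the threshold $v^*=(j+1)W+\frac12$. A curve contains at most one point with $v=v^*$. Mark the $u$-values of these points, of the endpoints of the curves, and of the band boundaries. This gives $\BigO(k)$ marked values.

Between any two consecutive marked values that differ by at least $Z+2$, take the largest interval $[u_1,u_2]$ with integer endpoints strictly between them. Lemma~\ref{lem:strip} applies to the part of this strip with $v<v^*$. Since $v^*\ge u_2$, it applies to the part with $v>v^*$ after the symmetry $(x,t)\mapsto(W-1-x,\,T-t)$. The regions are disjoint, so the changes do not interfere.

The remaining values of $u$ form $\BigO(k)$ intervals of length $\BigO(Z)$, and each contains $\BigO(kZ)$ turns and slow steps. The total is $\BigO(k^2Z)=\BigO(k^5(k+H))$, and $H=\BigO(k^3)$.
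\end{proof}

Together, the two cases give our main structural result.

\begin{theorem}\label{thm:turns}
Every solvable instance of \MM with $k$ robots on a rectangular grid has an optimal schedule with $\BigO(k^{10})$ turns. The decision problem is \NP-complete when all numbers are written in binary.
\end{theorem}
\begin{proof}
The optimal makespan is at most $c_0W$ by Theorem~\ref{thm:diameter}. Apply Lemmas~\ref{lem:slabs} and~\ref{lem:levels} if the grid is wide, and Lemma~\ref{lem:narrow} otherwise. The list of turns is a certificate of polynomial size. To verify it, we check that each segment has a legal direction and stays in the grid, and that segments of different curves are disjoint. Hardness is shown in~\cite{DFKMS}.
\end{proof}

\section{Computing optimal schedules}\label{sec:algorithm}

Enumerating all combinatorial types of schedules with $\BigO(k^{10})$ turns would put a large power of $k$ in the exponent. We instead use the type of a schedule only in the analysis, to show that its coordinates can be taken from a short list.

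Let $q\in\mathbb{Z}^{4k+4}$ consist of $1,W,H,T$, and the coordinates of the terminals. A number is \emph{small} if its absolute value is bounded by a fixed polynomial in $k$, which may change from one statement to the next. A \emph{small combination} is a linear combination with small integer coefficients.

\subsection{A system with few global variables}

\begin{lemma}\label{lem:system}
Suppose that a feasible schedule over $[0,T]$ exists. Then there is a system
\begin{equation}\label{eq:system}
\mA z+\mB h\le\mC q
\end{equation}
with a bounded solution set and an integer solution $(z^0,h^0)$ such that:
\begin{enumerate}
\item[(a)] $z$ has $k^{\BigO(1)}$ entries, $h$ has $\BigO(k)$ entries, and the matrices have small integer entries.
\item[(b)] Each row of $\mA$ has at most two nonzero entries, and these are $\pm1$.
\item[(c)] Every integer solution $(z,h)\equiv(z^0,h^0)\pmod 2$ yields a feasible schedule over $[0,T]$. At each of its turns, $2x$, $2y$, and $2t$ are small combinations of the entries of $z$, $h$, and $q$.
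\end{enumerate}
\end{lemma}
\begin{proof}
We write an equation as two inequalities, and $\xi<\xi'$ as $\xi\le\xi'-1$. In both cases below, we also bound the absolute value of every variable by $W+H+T$.

\emph{Wide grids.}
Let $\mathcal{L}$ be the family of levels in the slabs of Lemma~\ref{lem:slabs}, and let $M$ be the schedule from Lemma~\ref{lem:levels}. The variables $h$ are the centers of the slabs. Every level then has the form $\lambda=h_j+c$ with a small constant $c$. Mark the endpoints and turns of each curve, and its first and last point in each level of $\mathcal{L}$. These are $k^{\BigO(1)}$ nodes, and they divide the curves into straight \emph{pieces}.

The \emph{frame} of a level of $\alpha$ or $\gamma$ is the pair $(\beta,\delta)$. The frame of a level of $\beta$ or $\delta$ is $(\alpha,\gamma)$. A piece that lies in a level is axis-parallel in its frame.

If all levels through a marked point are parallel, we pick one and use its two frame coordinates as $z$-variables for the point. Otherwise we pick two nonparallel levels through the point and use one of the other two monotone coordinates as a $z$-variable. In either case, $\alpha+\gamma=\beta+\delta$ determines the remaining coordinate. By~\eqref{eq:coordinates}, the following hold, with all coefficients of $z$-variables equal to $\pm1$:
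\begin{itemize}
\item Each monotone coordinate of the point involves at most two $z$-variables.
\item Each of $2x$, $2y$, and the frame coordinates of any level through the point involves at most one.
\end{itemize}
We impose four groups of constraints, all satisfied by $M$.
\begin{enumerate}
\item Each marked point lies on the same levels as in $M$, and on the same side of all others.
\item Any two marked points in a common level compare as in $M$ (by $<$, $=$, or $>$) in both coordinates of its frame.
\item Each piece that lies in no level has the same displacement vector as in $M$.
\item Marked points lie in the grid, and the endpoints of the curves have their prescribed monotone coordinates.
\end{enumerate}
A piece in group~3 has no node in its interior. Indeed, such a node would lie in a level without being the first or last point of the curve there, so the whole piece would lie in that level. Its displacement is therefore bounded by a constant. We prescribe it through the differences in $2x$, in $2y$, and in a monotone coordinate that is given by $h$ at the first endpoint. With this choice, all constraints satisfy (a) and (b).

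Now take a solution as in (c). All monotone coordinates change by even numbers, so every marked point moves by a vector in $\mathbb{Z}^3$. Every piece keeps its direction by groups~1--3. Hence the new curves describe trajectories in the grid.

Suppose that two of them meet, and take a common node. It is a marked point or lies on a piece contained in a level. In both cases it lies in some level $\Pi$. No piece of $M$ has its endpoints strictly on opposite sides of a level. So, by group~1, the new curves meet $\Pi$ exactly in the marked points and pieces that lay in $\Pi$ before. Whether axis-parallel segments intersect depends only on the comparisons in group~2. The two curves thus meet in $M$ as well, a contradiction.

\emph{Narrow grids.}
Let $M$ be the schedule from Lemma~\ref{lem:narrow}. There are no variables $h$. Mark the turns and the endpoints of curves and of slow steps. Each marked point keeps its row, which is small, and has the variables $u$ and $v$. We require that all $u$-values compare as in $M$, and likewise all $v$-values. Further, slow steps add $(1,1)$, the walls are respected, and the endpoints of the curves are fixed. These constraints satisfy (a) and (b).

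As before, a solution in (c) describes trajectories in the grid. A common node of two curves either lies in a row, on marked points or horizontal pieces, or it is the midpoint of two vertical steps. The latter happens exactly if these steps join the same rows and start at the same $(u,v)$. Both events depend only on the preserved comparisons.
\end{proof}

\subsection{The algorithm}

The next proof combines the standard half-integrality of systems with property (b), see for example~\cite{HMNT}, with Theorem~\ref{thm:proximity}.

\begin{lemma}\label{lem:list}
From $q$ alone, one can compute in $\BigO^*(2^{\BigO(k^2\log k)})$ time a list of integer vectors with the following property. Every system as in Lemma~\ref{lem:system} has an integer solution $(z,h)\equiv(z^0,h^0)\pmod 2$ in which $h$ is on the list and each entry of $2z$ is a small combination of the entries of $h$ and $q$.
\end{lemma}
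\begin{proof}
Decrease each right-hand side of~\eqref{eq:system} by at most $3$, so that $s=\mC q-\mA z^0-\mB h^0$ stays nonnegative and becomes divisible by $4$. Since $q$ contains the entry $1$, we can absorb this change into $\mC$.

For $h=h^0$, the solutions $z$ form a nonempty polytope. Take a vertex, defined by a set $J$ of rows for which $\mA_J$ is square and nonsingular, and put
\[
z^*(h)=\mA_J^{-1}(\mC_Jq-\mB_Jh).
\]
We claim that $2\mA_J^{-1}$ has integer entries of absolute value at most $4$. View the rows as edges or loops of a graph on the variables. By nonsingularity, each component has as many rows as variables, so it consists of a spanning tree and one more row. The tree expresses each variable as $\pm z_{\mathrm{root}}$ plus a signed sum of right-hand sides. The last row then expresses $z_{\mathrm{root}}$ or $2z_{\mathrm{root}}$ as an integer combination of right-hand sides with coefficients at most $2$ in absolute value. The claim follows.

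In particular, the entries of $2z^*(h)$ are small combinations of the entries of $h$ and $q$. Moreover,
\[
z^*(h)-z^0=\mA_J^{-1}\bigl(s_J-\mB_J(h-h^0)\bigr),
\]
which is an even integer vector whenever $h\equiv h^0\pmod 4$.

Substituting $z^*(h)$ into~\eqref{eq:system} and doubling gives a system $\mA'h\le\mC'q$ with small integer coefficients in $d=\BigO(k)$ variables. If $d=0$, we are done. Otherwise, it defines a polytope containing $h^0$. Let $\bar h$ be a vertex. The subdeterminants of $\mA'$ are bounded by $\Delta=2^{\BigO(k\log k)}$. Theorem~\ref{thm:proximity}, applied to the variables $(h-h^0)/4$, gives a solution $h\equiv h^0\pmod 4$ that differs from $\bar h$ by at most $4d\Delta$ in each entry.

The vertex $\bar h$ is determined by $d$ equations with $\BigO(k^2)$ small coefficients in total. For each possible $d$, we enumerate all $2^{\BigO(k^2\log k)}$ choices of these coefficients and solve the nonsingular systems. For each solution we list the at most $(8d\Delta+1)^d=2^{\BigO(k^2\log k)}$ integer vectors near it.
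\end{proof}

\begin{theorem}\label{thm:algorithm}
\MM for $k$ robots on a $W\times H$ grid can be solved in time $2^{\BigO(k^2\log k)}\cdot(\log WH)^{\BigO(1)}$.
\end{theorem}
\begin{proof}
By binary search, it suffices to decide whether a feasible schedule over $[0,T]$ exists for a given $T\le c_0W$, and to find one if so. For each $h$ on the list of Lemma~\ref{lem:list}, let $V_h$ be the set of integers $\xi$ such that $4\xi$ is a small combination of the entries of $h$ and $q$. These vectors have $\BigO(k)$ entries, so $|V_h|=2^{\BigO(k\log k)}$.

Build a directed graph on the pairs $(t,P)$, where $t\in V_h\cap[0,T]$ and $P$ places the robots on distinct grid vertices with coordinates in $V_h$. Add an arc from $(t,P)$ to $(t',P')$ if $t<t'$ and the robots can go from $P$ to $P'$ without collision, each repeating a single step $t'-t$ times. The graph has at most $|V_h|^{2k+1}=2^{\BigO(k^2\log k)}$ vertices, and each arc can be tested in polynomial time. We search for a path from the starts at time $0$ to the targets at time $T$.

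Every such path is a feasible schedule. Conversely, suppose that a feasible schedule exists. Lemmas~\ref{lem:system} and~\ref{lem:list} give a vector $h$ on the list and a feasible schedule whose turns have $x,y,t\in V_h$. Whenever some robot turns, each coordinate of any other robot equals its coordinate at its last turn or start, plus $0$ or $\pm1$ times the elapsed time. For a suitable polynomial in the definition of $V_h$, these numbers lie in $V_h$ too. The schedule is therefore a path in the graph for $h$.
\end{proof}

\begin{corollary}
If the grid is given explicitly as a graph, \MM has a kernel of size polynomial in $k$.
\end{corollary}
\begin{proof}
If $\log WH\ge k^2\log k$, then Theorem~\ref{thm:algorithm} solves the instance in polynomial time. Otherwise, its binary encoding, with $T$ capped at $c_0W$, has $\BigO(k^3\log k)$ bits. The binary problem is in \NP and the explicit problem is \NP-hard, so this encoding can be reduced to an explicit instance of size $k^{\BigO(1)}$.
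\end{proof}

\subsection{A lower bound}

The following reduction uses the variable, checker, and clause scheme of Demaine et al.~\cite{DFKMS}. Monotone coordinates give a short version with linearly many robots.

\begin{theorem}\label{thm:eth}
Unless ETH fails, \MM cannot be solved in $2^{o(k)}$ time, even on grids of side length $\BigO(k)$.
\end{theorem}
\begin{proof}
Under ETH, \textsc{3-Sat} with $n$ variables and $m$ clauses, each with three distinct literals, cannot be solved in $2^{o(n+m)}$ time~\cite{IPZ}. Number the literals of variable $i$ by $\ell=2i-1+e$ with $e\in\{0,1\}$. Give the literals of each clause the ranks $r=0,1,2$ in increasing order of $\ell$. Let $\Lambda=100(n+m)$ and $T=3\Lambda$. We specify $k=3n+4m$ robots by two monotone coordinates at time $0$ and their increase by time $T$. This determines the terminals and forces the steps in the last column.
\[
\begin{array}{llll}
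\text{robot}&\text{at time }0&\text{increase}&\text{steps}\\ \hline
\text{literal }\ell=2i-1+e&(\alpha,\beta)=(10\ell,\ 10i+2e)&(1,1)&\text{right, one wait}\\
\text{variable }i&(\beta,\gamma)=(10i,\ \Lambda)&(2,0)&\text{down, one left}\\
\text{checker of $\ell$, rank $r$ in clause $j$}&(\alpha,\delta)=(10\ell+1,\ 3\Lambda+10j+2r+1)&(1,1)&\text{up, one wait}\\
\text{clause }j&(\gamma,\delta)=(5\Lambda,\ 3\Lambda+10j+2)&(0,4)&\text{left, two down}
\end{array}
\]
After a translation, all terminals fit in a grid of side $\BigO(k)$.

Two robots of the same kind always differ in a listed coordinate. Variable and clause robots differ in $\gamma$, variable robots and checkers differ in $x$, and literal and clause robots differ in $y$. This leaves three kinds of meetings. A literal robot can meet its variable robot, at a time in $(2,\Lambda)$. It can meet its checkers, at times in $(\Lambda,2\Lambda)$. A checker can meet its clause robot, at a time in $(2\Lambda,T-2)$.

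Given a feasible schedule, call a literal true if its robot has not waited by time $\Lambda$. The robot of variable $i$ passes through $(\alpha,\beta)=(20i-10,10i)$ or through $(20i,10i+2)$, so its two literals are not both true. The robot of any other literal has $\alpha=10\ell+1$ from time $\Lambda$ on, which forces its checkers to wait before time $2\Lambda$. Say that clause robot $j$ is in lane $r$ when $\delta=3\Lambda+10j+2+2r$. A checker of rank $r$ that has waited blocks lane $r$ at $\alpha=10\ell+2$. If lanes $0,1,2$ are all blocked, in this order, the clause robot cannot pass. Hence every clause contains a true literal.

Conversely, take a satisfying assignment. The robots of false literals and their checkers wait in the first step, and those of true literals wait in the last step. Variable robot $i$ steps left in the first step if literal $2i-1$ is true, and in the last step otherwise. A clause robot enters the lane of a true literal at once and makes its remaining down steps at the very end. Then the three kinds of meetings are excluded by different values of $\beta$, $\alpha$, and $\delta$, respectively.
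\end{proof}

\section{Further results: the total traveled length}\label{sec:sum}

We treat \MS in two settings at once. One is the grid. In the other, axis-parallel unit squares with rational terminals move along polygonal trajectories in the plane, and their interiors must stay disjoint. That is, the centers of any two squares must always satisfy one of the four \emph{separating inequalities} $\pm(x-x')\ge1$ and $\pm(y-y')\ge1$. Lengths are measured in the $L_1$ metric.

\subsection{Serial schedules with few backward moves}

A \emph{slide} moves one robot along an axis-parallel segment while all others wait. It is feasible exactly if, for each other robot, one separating inequality holds at both of its ends. On the grid we also allow a \emph{rotation}, in which the robots on a fully occupied cycle advance by one edge. A sequence of slides and rotations is a \emph{serial schedule}.

Let $\Gamma_x$ be the set of all $x$-coordinates of terminals shifted by integers, and define $\Gamma_y$ likewise. On the grid, both sets are $\mathbb{Z}$. An \emph{elementary move} takes a robot between neighboring points of $\Gamma_x\times\Gamma_y$. For each robot and axis, the direction from start to target is \emph{forward}, with ties broken arbitrarily. The opposite direction is \emph{backward}.

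\begin{lemma}\label{lem:backward}
In the plane, and on grids with one side at least $8k$ and the other at least $2$, some optimal schedule is serial, consists of elementary moves, and has $\BigO(k^3)$ backward moves.
\end{lemma}
\begin{proof}
We first show that the optimum is at most $\sum_i\norm{a_i-b_i}+s$ with $s=\BigO(k^2)$. Additive bounds of this kind are known~\cite{EGK,DEGKR}. Let $W\ge8k$, with $W=\infty$ in the plane. Sort the starts so that $x_1\le\dots\le x_k$, move the $j$th robot horizontally to $4\lfloor\min\{x_j,W-8k\}/4\rfloor+4j$, and then round its height to an integer. This preserves the order and costs $\BigO(k)$ per robot. Treat the targets in the same way, but add $2$ to their columns. Now all $2k$ positions lie in distinct even columns. Move the robots one at a time, first vertically and then horizontally. Each robot in the way is bypassed through an adjacent row at extra cost $2$. This proves the bound.

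On the grid, the moves of one time step form paths and cycles. So every schedule can be made serial at no cost, and an optimal one has at most $s/2$ backward moves.

In the plane, de Berg et al.~\cite{BGKRW} show that some optimal schedule consists of finitely many linear motions, during each of which every pair of robots satisfies one fixed separating inequality. We make each motion serial, as in~\cite{AHSS,ABHSS}. First slide the robots that go right, from right to left. Then slide those that go left, from left to right. Then do the same vertically. This preserves the fixed inequalities and the length.

Let $\varphi\colon\mathbb{R}\to\mathbb{R}$ be nondecreasing with $\varphi(x+1)=\varphi(x)+1$. Applying $\varphi$ to the $x$-coordinates of all stopping points preserves separating inequalities, and hence feasibility. Choose $\theta\in(0,1)$ uniformly. For consecutive $\xi<\xi'$ in $\Gamma_x$, let $\varphi$ send $x\in[\xi,\xi')$ to $\xi$ if $x-\xi<\theta(\xi'-\xi)$, and to $\xi'$ otherwise. This map fixes the terminals and has $\mathbb{E}[\varphi(x)]=x$, so it preserves the expected length of every slide. After doing the same for $y$, we obtain an optimal schedule of elementary moves.

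Elementary moves may be very short, so the bound $s$ does not yet limit their number. The intervals between consecutive points of $\Gamma_x$ form at most $2k$ classes modulo $1$, whose lengths sum to $1$. Let $n_j$ count the moves across intervals of class $j$, and let $D_x=\sum_i|x(a_i)-x(b_i)|$. The horizontal length is a weighted average of the $n_j$, so $\min_jn_j\le D_x+s$.

For classes $j\ne j'$ and sufficiently small $\varepsilon>0$, choose a map $\varphi$ as above that shortens the intervals of class $j$ by $\varepsilon$, lengthens those of class $j'$ by $\varepsilon$, keeps the other lengths, and moves no point by more than $\varepsilon$. Apply it to the schedule. The true starts and targets can be joined to their images by linear motions, which are feasible and cost at most $2k\varepsilon$ in total. Optimality gives
\[
0\le\varepsilon(n_{j'}-n_j)+2k\varepsilon .
\]
Hence $n_j\le D_x+s+2k$ for all $j$. In each class, the forward moves outnumber the backward moves by at least $D_x-k$. So each class has at most $(s+3k)/2$ backward moves. The same holds vertically.
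\end{proof}

\subsection{Shrinking empty strips}

A \emph{gap} is an open vertical or horizontal strip of the workspace that contains no terminal. \emph{Shrinking} a gap by an integer $\ell$ translates everything on one side, including the wall of the grid, by $\ell$ toward the other side.

\begin{lemma}\label{lem:gap}
There is $G=\BigO(k^4)$ with the following property. Suppose that a gap separates the terminals of $n$ robots and has width at least $G$ after shrinking it by $\ell$. Then shrinking decreases the optimum by exactly $n\ell$. A schedule for the shrunk instance as in Lemma~\ref{lem:backward} can be turned into an optimal one for the original instance by lengthening $n$ slides.
\end{lemma}
\begin{proof}
Let the gap be vertical. For a schedule as in Lemma~\ref{lem:backward}, consider the lines $x=c+j$ with $j\in\mathbb{Z}$ in the gap, for a fixed $c\notin\Gamma_x$. On the grid, take $c=\frac12$. Such a line is \emph{clean} if no backward move and no rotation crosses it.

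All but $\BigO(k^3)$ of these lines are crossed by no backward move. Each of them is crossed once by each of the $n$ robots, and by no other robot. If a rotation crosses one, then two robots cross it simultaneously in opposite directions. The same pair cannot do so at two such lines, since the two robots cross the lines in opposite orders. Thus all but $\BigO(k^3)$ lines are clean.

\emph{Stretching} a clean line by $\ell$ shifts all stopping points to its right by $\ell$. This preserves feasibility and adds $n\ell$ to the length. It remains to show that shrinking by $1$ saves at least $n$, as we can then repeat this $\ell$ times.

\emph{Removing vertical moves.}
Take a schedule as in Lemma~\ref{lem:backward} for the larger instance. Choose clean lines in the first and last third of the gap, and stretch each by $4$. This creates two strips of the form $[c',c'+4]$ in which no robot stops. Of the two lines $x=c'+\frac32$ and $x=c'+\frac52$ in such a strip, call the one closer to the other strip its \emph{bay}, and the other its \emph{shaft}.

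Each of the $n$ robots crosses one strip at its \emph{entry height} and later the other at its \emph{exit height}. Call it \emph{tall} if these differ by at least $6k+2$. When a tall robot reaches its first shaft, choose an integer height between its entry and exit heights that differs by at least $1$ from all entry and exit heights and from the current heights of the other robots. This is possible, as at most $6k$ integers are excluded. The robot slides to this height, and then horizontally to the bay of the second strip. It waits there until it was due to cross that strip. It then enters the shaft, slides to its exit height, and continues as before. Its other moves between the strips are dropped, and a rotation that loses a robot becomes a sequence of slides.

No robot is left waiting in a shaft, and the robots in bays avoid all heights at which others cross the strips. The new schedule is therefore feasible. It is not longer, because the new routes are monotone.

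Between the strips, only robots that are not tall move vertically. Each of them makes $\BigO(k^2)$ more forward than backward vertical moves there. So there are $\BigO(k^3)$ vertical or backward moves between the strips. For a suitable $G=\BigO(k^4)$, some zone $\zeta\le x\le\zeta'$ of width $k+10$ between the strips, with $\zeta\in\mathbb{Z}$, is touched by none of them. No rotation touches it either, since a cycle has width less than $k$ and has vertical edges in its extreme columns.

\emph{Shortening the zone.}
Each of the $n$ robots passes through the zone once, monotonically and at a fixed height. Give them distinct values $\theta_i\in\zeta+[k]$. These decrease in the order of entry among robots going right, and increase in the order of entry among robots going left. Replace the coordinate $x$ of $R_i$ by the median of $x-1$, $\theta_i$, and $x$. Shift all other robots to the right of the zone by $-1$. This shrinks the gap by $1$ and saves $n$.

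To check feasibility, assume that the zone has width at least $k+2$. Consider two robots with $x_j\ge x_i+1$ whose heights differ by less than $1$, and denote the new coordinates by primes. If $x_i\le\zeta$, then $x_i'=x_i$ and $x_j'\ge\min\{x_j,\zeta+1\}\ge x_i'+1$. If $x_j\ge\zeta'$, then $x_j'=x_j-1$ and $x_i'\le\max\{x_i-1,\zeta'-2\}\le x_j'-1$. Otherwise both are inside the zone. They cannot pass each other there, so they travel in the same direction and in their order of entry. Hence $\theta_j\ge\theta_i+1$, and again $x_j'\ge x_i'+1$. Rotations are only translated.

We apply this operation nine times. Together with the two stretches, it shrinks the gap by $1$ and saves at least $n$.
\end{proof}

\begin{theorem}\label{thm:sum}
For $k$ robots on a rectangular grid, and for $k$ unit squares in the plane under the $L_1$ metric, every solvable instance of \MS has an optimal schedule with $k^{\BigO(1)}$ turns. The problem is in \NP and can be solved in $\BigO^*(2^{\BigO(k\log k)})$ time. A grid instance reduces in polynomial time to one with the same robots and side lengths $\BigO(k^5)$.
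\end{theorem}
\begin{proof}
Consider the gaps between consecutive terminal coordinates and, on the grid, between the outermost terminals and the walls. Shrink each one of width at least $G+1$ to a width in $[G,G+1)$. By Lemma~\ref{lem:gap}, this changes the optimum by a known amount. On the grid, it gives the claimed reduction.

In the plane, the terminals now lie in a box of side $\BigO(k^5)$. The schedule of Lemma~\ref{lem:backward} stays within distance $\BigO(k^3)$ of this box, so it uses a known set of $k^{\BigO(1)}$ points of $\Gamma_x\times\Gamma_y$. In both settings it has $k^{\BigO(1)}$ moves, since only $\BigO(k^3)$ of them are backward. If both sides of the grid are below $8k$, the same bound on the number of moves follows from Theorem~\ref{thm:diameter}. Undoing the shrinking only lengthens slides. This proves the bound on turns and membership in \NP.

There are $2^{\BigO(k\log k)}$ placements of the robots on these points. Dijkstra's algorithm on the graph of placements, with elementary slides and rotations as edges, finds an optimal serial schedule. Breaking ties by the number of backward moves ensures that it is as in Lemma~\ref{lem:backward}. The shrunk gaps then contain clean lines, and stretching them gives an optimal schedule for the input.
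\end{proof}

\section{Conclusion}

Optimal schedules on rectangular grids need only polynomially many turns under both classical objectives. The same holds for the total $L_1$ length of unit squares in the plane. All three problems are therefore in \NP, and we solve each with a polynomial in $k$ in the exponent, in place of an exponential.

Three questions remain for the makespan on grids. The first is to close the gap between the exponents $k$ and $k^2\log k$ in Theorems~\ref{thm:eth} and~\ref{thm:algorithm}. The second is whether there is a polynomial kernel when the grid is given in binary. The third is the true number of turns, as we have not tried to optimize the bound $\BigO(k^{10})$.

\end{document}
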